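# A Short Proof of Value Equivalence for Robust Concurrent Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interval concurrent stochastic games (ICSGs) model agents that act simultaneously when transition probabilities are known only up to intervals. He and Parker's value equivalence theorem says that, in the zero-sum case, it does not matter whether nature fixes these probabilities before or after the players choose their strategies. We give a short, direct proof. It uses one Bellman operator, von Neumann's minimax theorem and Tarski's fixed-point theorem, and needs neither an auxiliary game nor a determinacy theorem for infinite games. It covers history-dependent strategies, probabilistic and reward objectives over finite and infinite horizons, infinite values and rewards of either sign.

## 1 Introduction

Guarantees about a multi-agent system are only as reliable as the model from which they are computed. When transition probabilities are estimated, one wants guarantees that hold for every model consistent with the estimates. *Interval concurrent stochastic games* (ICSGs), introduced by He and Parker [9], express this by letting an adversary, *nature*, pick the probabilities from given intervals.

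Nature may choose after the players have fixed their strategies (*player-first*), or it may commit to a model beforehand (*nature-first*). The first order describes the desired guarantee, and the second is convenient for computation. Theorem 1 of [9] states that the two zero-sum values agree.

The proof in [9] builds a larger game in which nature has its own states. It matches the paths, probabilities, rewards and strategies of the two games, restricts nature to vertices, and passes to memoryless strategies. It then applies Martin's determinacy theorem [12] twice.

**Contributions and challenges.** We prove the theorem inside the original game, by reading nature's commitment off a one-step inequality. For probabilistic reachability, the player-first value itself satisfies that inequality. The challenge is reachability reward, where player 2 must also reach the target and zero-reward cycles may allow the play to stall. We show that an arbitrarily small increase of the value makes the inequality strict, which forces termination. States of infinite value need no separate graph analysis. The same argument gives robust determinacy and a single worst-case model for all initial states.

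**Related work.** Choosing nature's distributions greedily is standard for robust Markov decision processes (MDPs) [10,13]; see [16, Lemma 8] for a recent commitment argument in the discounted case. Turn-based games with polytopic uncertainty are treated in [4]. Our operator is a robust form of Shapley's [15], and our argument for probabilistic reachability adapts the usual one for the safety player in a concurrent game [6,7]. Certifying termination by strict inequalities is Everett's idea [8]. Adding a small cost per step is familiar from shortest-path problems [3], and time-dependent strategies with summable errors appear in [5]. Our contribution is to combine these ideas by applying them directly to the player-first value.

## 2 Preliminaries

We write $\mathcal D(U)$ for the distributions on a finite set $U$. Inequalities, maxima and minima of vectors are taken coordinatewise, and $0\cdot\infty=0$.

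### 2.1 Robust Concurrent Stochastic Games

**Definition 1 (RCSG, ICSG).** A two-player *robust concurrent stochastic game* (RCSG) has a finite state set $S$ and finite nonempty action sets $A_1(s),A_2(s)$. Each joint action $a\in A_1(s)\times A_2(s)$ has a reward $r_{sa}\in\mathbb R$ and a nonempty compact set $\mathcal P_{sa}\subseteq\mathcal D(S)$. Nature chooses a transition function $P\in\mathcal P=\prod_{s,a}\mathcal P_{sa}$.

The game is an *ICSG* if each $\mathcal P_{sa}$ is defined by interval bounds on its coordinates, with a lower bound being zero only if the upper bound is zero. Each $\mathcal P_{sa}$ is then a polytope whose members have a common support.

A *strategy* $\sigma_i$ maps each finite history of states and joint actions to a distribution over player $i$'s available actions. It is *memoryless* if it depends only on the current state. A profile $\sigma=(\sigma_1,\sigma_2)$, a function $P$ and an initial state $s$ determine a random play $s_0,a_0,s_1,\dots$, with expectation operator $\mathbb E_s^{\sigma,P}$. The same $P$ is used throughout the play.

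### 2.2 Objectives

Fix a target $T\subseteq S$. Let $\tau$ be its hitting time and let $R_n=\sum_{i<n}r_{s_ia_i}$. Player 1 maximises, and player 2 and nature minimise, the expectation of one of the following.

- *Probabilistic reachability:* $X=\mathbf 1[\tau<\infty]$. Here we set $r=0$.
- *Reachability reward:* $X=R_\tau$ if $\tau<\infty$, and $X=\infty$ otherwise.

Nothing after time $\tau$ matters, so we make target states absorbing with reward zero.

Like the statement in [9], ours presupposes that the expectations of $X$ exist, that is, none has the form $\infty-\infty$. We use this through the following bound: for some $K\ge0$,

$$
\mathbb E_s^{\sigma,P}[X]\ge -K\quad\text{and}\quad \mathbb E_s^{\sigma,P}[R_n]\ge -K\qquad\text{for all }s,\sigma,P,n. \tag{B}
$$

For non-negative rewards, (B) holds with $K=0$. For signed rewards it is no restriction either.

**Proposition 1 (Signed rewards).** *Consider an ICSG in which all expectations of the reachability reward $X$ exist. Set the rewards to zero at states from which $T$ is unreachable, which leaves $X$ unchanged. Then (B) holds.* [Proof in Appendix A]

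## 3 Zero-sum ICSGs

**Player-first vs. nature-first semantics.** Denote the player-first value by

$$
V(s)=\sup_{\sigma_1}\inf_{\sigma_2}\inf_{P\in\mathcal P}\mathbb E_s^{\sigma,P}[X].
$$

**Theorem 1 (Player/nature-first value equivalence).** *In an ICSG, or in any RCSG satisfying (B), both objectives satisfy*

$$
V(s)=\inf_{P\in\mathcal P}\sup_{\sigma_1}\inf_{\sigma_2}\mathbb E_s^{\sigma,P}[X]\qquad\text{for all }s\in S. \tag{1}
$$

*Moreover, for each $\varepsilon>0$ there are $P\in\mathcal P$ and a memoryless $\sigma_2$ such that*

$$
\mathbb E_s^{(\sigma_1,\sigma_2),P}[X]\le V(s)+\varepsilon\qquad\text{for all }s,\sigma_1. \tag{2}
$$

In (1), the inequality $\le$ is immediate, since fixing $P$ can only help player 1. The reverse inequality follows from (2). We therefore prove (2), assuming (B).

Say that $\sigma_1$ *secures* $c$ from $s$ if $\mathbb E_s^{\sigma,P}[X]\ge c$ for all $\sigma_2$ and $P$. By definition, every real $c<V(s)$ can be secured from $s$. Player 1 can also start such a strategy in the middle of a play, because the continuation of $\sigma_2$ after a history is again a strategy and $P$ is unchanged.

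### 3.1 The Robust Bellman Operator

For $x\in(-\infty,\infty]^S$, and writing $a=(a_1,a_2)$, define

$$
Fx(s)=\min_{\beta\in\mathcal D(A_2(s)),\;P\in\mathcal P}\ \max_{a_1\in A_1(s)}\ \sum_{a_2}\beta(a_2)\bigl(r_{sa}+P_{sa}\cdot x\bigr). \tag{3}
$$

**Lemma 1 (One-step play).** *Below, $s'$ denotes the successor of $s$.*

- (a) *If $x\le y+c$ with $c\in\mathbb R$, then $Fx\le Fy+c$.*
- (b) *If real vectors $y_m$ increase to $x$, then $Fy_m$ increases to $Fx$.*
- (c) *For each $x$ there are $P$ and a memoryless $\sigma_2$ under which $\mathbb E[r_{sa}+x(s')]\le Fx(s)$, at every $s$ and for every action of player 1.*
- (d) *For each real vector $y$ and state $s$, player 1 has a mixed action under which $\mathbb E[r_{sa}+y(s')]\ge Fy(s)$, for every action of player 2 and every $P$.*

*Proof.* Part (a) is immediate.

Let $y_m\uparrow x$ be real vectors. The functions of $(\beta,P)$ minimised in (3) for the $y_m$ are continuous on a compact set, and they increase to the function for $x$. Let $L$ be the limit of their minima. Their sublevel sets at $L$ are nonempty, compact and nested, so they share a point. Hence the minimum for $x$ is attained and equals $L$. This gives (b).

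The minimisation at $s$ involves only the rows $P_{sa}$ at $s$. Minimisers for different states can therefore be combined, which gives (c).

Finally, $Fy(s)$ is the value of the matrix game with entries $r_{sa}+\min_{p\in\mathcal P_{sa}}p\cdot y$. So (d) is the minimax theorem for matrix games [18]. ∎

### 3.2 Probabilistic Reachability

*Proof of (2).* Let $\delta>0$ and $y=V-\delta$. From $s$, player 1 plays the action of Lemma 1(d) for $y$, and then secures $y(s_1)$ from $s_1$. This secures $Fy(s)\ge FV(s)-\delta$. Hence $FV\le V$.

Take $P$ and $\sigma_2$ from Lemma 1(c) for $x=V$. Against any $\sigma_1$, the process $V(s_n)$ is a supermartingale. Since $V\ge0$ everywhere and $V=1$ on $T$,

$$
\Pr(\tau\le n)\le\mathbb E[V(s_n)]\le V(s).
$$

Letting $n\to\infty$ gives (2), even with $\varepsilon=0$. ∎

### 3.3 Reachability Reward

Here $V\ge-K$, and $V=0$ on $T$. Fix $\varepsilon>0$ and put

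$$
D=\{s\notin T: V(s)<\infty\},\qquad
Q=\{x:\ V\le x\le V+\varepsilon\text{ on }D,\ \ x=V\text{ off }D\}.
$$

We identify $Q$ with a compact box in $\mathbb R^D$. The next lemma says that player 1 can secure any amount that he can maintain from one step to the next, because endless play pays him $\infty$.

**Lemma 2 (Comparison).** *If $x\in Q$ and $x\le\max(V,Fx)$, then $x=V$.*

*Proof.* Let $C=\{s:x(s)>V(s)\}\subseteq D$, so that $x\le Fx$ on $C$. Suppose $s\in C$, and let $\delta>0$. Choose real vectors $y_0,y_1,\dots$ with

$$
y_n=x\ \text{ on }C,\qquad y_n<V\ \text{ off }C,\qquad Fy_n\ge x-2^{-n}\delta\ \text{ on }C.
$$

By Lemma 1(b), it suffices to take $y_n=\min(V,m)-1/m$ off $C$, with $m$ large enough depending on $n$.

Let $\rho$ be the first time the play from $s$ leaves $C$. At each time $n<\rho$, player 1 uses the action of Lemma 1(d) for $y_{n+1}$. At time $\rho$ he switches to a strategy securing $y_\rho(s_\rho)$.

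Fix any $\sigma_2$ and $P$, and set

$$
Y_n=R_{n\wedge\rho}+y_{n\wedge\rho}(s_{n\wedge\rho}).
$$

By the choice of actions, $\mathbb E[Y_{n+1}]\ge\mathbb E[Y_n]-2^{-n-1}\delta$. Hence $\mathbb E[Y_n]\ge x(s)-\delta$ for all $n$.

Now condition on the history up to time $n\wedge\rho$. If $\rho\le n$, the conditional expectation of $X$ is at least $Y_n$, by the switch. If $\rho>n$, it is at least $R_n-K=Y_n-x(s_n)-K$, by (B). Therefore

$$
\mathbb E[X]\ge x(s)-\delta-\bigl(K+\max_C x\bigr)\Pr(\rho>n).
$$

If $\Pr(\rho=\infty)=0$, letting $n\to\infty$ gives $\mathbb E[X]\ge x(s)-\delta$. Otherwise the target is missed with positive probability, and $\mathbb E[X]=\infty$.

So player 1 secures $x(s)-\delta$ for every $\delta>0$. This contradicts $x(s)>V(s)$. ∎

**Lemma 3 (Strict Bellman inequality).** *There are $x\in Q$ and $\gamma>0$ with $Fx+\gamma\le x$ on $D$.*

*Proof.* A monotone self-map of a complete lattice has a fixed point [17]. Since $Q$ is a complete lattice and $F$ is monotone, for each $\gamma>0$ there is $x_\gamma\in Q$ with

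$$
x_\gamma=\min\bigl(V+\varepsilon,\ \max(V,\ Fx_\gamma+\gamma)\bigr)\quad\text{on }D. \tag{4}
$$

By compactness, $x_\gamma$ converges to some $z\in Q$ along a sequence $\gamma\to0$. By (4) and Lemma 1(a), $z\le\max(V,Fz)$. So $z=V$ by Lemma 2.

Thus some $\gamma$ has $x_\gamma<V+\varepsilon$ throughout $D$. For this $\gamma$, equation (4) gives $x_\gamma\ge Fx_\gamma+\gamma$ on $D$. ∎

*Proof of (2).* Take $x$ and $\gamma$ from Lemma 3, and take $P$ and $\sigma_2$ from Lemma 1(c) for $x$. Claim (2) is trivial off $D$, so let $s\in D$ and fix any $\sigma_1$.

Since $Fx$ is finite on $D$, the play almost surely avoids states where $x=\infty$. It therefore stays in $D$ until time $\tau$. Summing the one-step inequalities gives

$$
\mathbb E[R_n+x(s_n)]+\gamma\,\mathbb E[\tau\wedge n]\le x(s). \tag{5}
$$

By (B) and $x\ge V\ge-K$, the first term is at least $-2K$. Hence $\mathbb E[\tau]<\infty$.

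It follows that $R_n\to X$ almost surely, dominated by $\tau\max|r|$, and that $x(s_n)\to0$ boundedly. Passing to the limit in (5) gives $\mathbb E[X]\le x(s)\le V(s)+\varepsilon$. This completes the proof of Theorem 1. ∎

### 3.4 Consequences

**Corollary 1 (Determinacy and a worst-case model).** *Under the hypotheses of Theorem 1,*

$$
V(s)=\inf_{\sigma_2}\sup_{\sigma_1}\inf_{P}\mathbb E_s^{\sigma,P}[X].
$$

*In an ICSG, a single $P$ whose rows are vertices attains the infimum in (1) for all $s$.*

*Proof.* The displayed expression is at least $V(s)$ by the max–min inequality, and at most $V(s)$ by (2).

In Lemma 1(c), each row $P_{sa}$ can be replaced by a vertex of $\mathcal P_{sa}$ without increasing $P_{sa}\cdot x$. There are finitely many such $P$, so one of them serves in (2) for arbitrarily small $\varepsilon$. ∎

**Finite-horizon properties.** For a horizon $k$, the version of the theorem in [9] lets $P$ depend on time. To obtain it, record the remaining time $h\in\{0,\dots,k\}$ in the state and make the states with $h=0$ absorbing. Transition functions of this game are exactly the time-dependent ones of the original game.

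Bounded reachability becomes reachability of $T\times\{0,\dots,k\}$. Bounded cumulative reward becomes reachability reward with target $S\times\{0\}$, for which (B) holds with $K=k\max|r|$. Theorem 1 applies to both.

**Remark (Optimal strategies).** We have not used Lemma 1 of [9], which asserts that both players have memoryless optimal strategies. That assertion fails for player 1 even without uncertainty, as the hide-or-run game shows [5,8].

In that game, player 1 hides or runs, while player 2 waits or throws. The pair (hide, wait) repeats the state, (run, throw) leads to a losing sink, and the other two pairs reach the target. Running with probability $\delta$ in every round secures $1-\delta$, so the value is 1. No strategy secures 1: player 2 throws in the first round in which running has positive probability, and waits forever if there is no such round.

## 4 Conclusion

The equivalence of player-first and nature-first values in zero-sum ICSGs follows from a one-step inequality at or just above the player-first value. For probabilistic reachability, the value satisfies the inequality itself. For reachability reward, a comparison lemma and a fixed point in a small box make it strict. Given (B), the proof uses only compactness and rectangularity of the uncertainty sets, so it also applies to non-polytopic sets and to sets whose members have different supports. The nonzero-sum results of [9] are separate statements, which we have not considered.

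## Appendix A: Proof of Proposition 1

This appendix is needed only when some rewards are negative. We use two textbook facts about finite MDPs.

- **(M1)** From a given state, either some deterministic memoryless strategy misses $T$ with positive probability, or the expected hitting time of $T$ is bounded over all strategies [2, Ch. 10].
- **(M2)** The least expected $n$-step reward from $s$ is $n\,g(s)+O(1)$. Here $g$ is the least long-run average reward, and it is attained by a deterministic memoryless strategy [14, Ch. 9].

Write $X^+$ and $X^-$ for the positive and negative parts of $X$.

**Step 1: for each $P$, the number $K_P=\sup_{s,\sigma}\mathbb E_s^{\sigma,P}[X^-]$ is finite.** Otherwise some state $s$ has profiles $\sigma^1,\sigma^2,\dots$ with $\mathbb E_s^{\sigma^j,P}[X^-]\ge8^j$. Since $X^-\le\tau\max|r|$, the expected hitting times are unbounded. Apply (M1) to the MDP with transition function $P$ whose actions are the joint actions. This gives a profile $\sigma^0$ that misses $T$ from $s$ with positive probability.

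Let each player privately draw $j\ge0$ with probability $2^{-j-1}$ and follow their own component of $\sigma^j$. Under perfect recall, such a mixture is equivalent to an ordinary strategy [1,11]. Both players draw $j$ with probability $4^{-j-1}$. The resulting profile therefore has $\mathbb E[X^+]=\mathbb E[X^-]=\infty$, contrary to hypothesis.

**Step 2: $\mathbb E[R_n]$ is bounded below uniformly.** Consider the finite MDP whose actions at $s$ are the pairs $(a,p)$, where $p$ is a vertex of $\mathcal P_{sa}$. Every pair $(\sigma,P)$ is simulated by a randomised strategy of this MDP. By (M2), it suffices to show that $g\ge0$.

If not, some deterministic memoryless strategy has a recurrent class with negative average reward. This strategy is given by a pair $(\sigma,P)$. The class contains a state with a nonzero reward, so $T$ is reachable from that state, and hence from every state of the class.

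Start in the class, follow $\sigma$ for $n$ steps, and then choose joint actions along a shortest path to $T$. Because supports do not depend on $P$, the play follows this path with probability at least some $c>0$ independent of $n$. Along the path it collects at most $|S|\max|r|$. Hence

$$
K_P\ge c\,\bigl(-\mathbb E[R_n]-|S|\max|r|\bigr)\longrightarrow\infty,
$$

contradicting Step 1. So there is $K\ge 0$ with $\mathbb E_s^{\sigma,P}[R_n]\ge-K$ for all $s,\sigma,P,n$.

**Step 3: $\mathbb E[X]\ge-K$.** If $\Pr(\tau=\infty)>0$, then $\mathbb E[X]=\infty$. Otherwise, conditioning on the first $n$ steps gives

$$
\mathbb E[X]\ge\mathbb E[R_n]-K_P\Pr(\tau>n)\ge-K-K_P\Pr(\tau>n),
$$

and the last term tends to zero. ∎
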